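\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}

\title[Solvability criteria for doubly degenerate parabolic equations]
{Solvability criteria for doubly degenerate parabolic equations with superlinear lower order terms via nonlinear potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the measures $\mu\ge0$ for which a doubly degenerate parabolic equation with a superlinear source has a nonnegative solution. The prototype is
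\[
\partial_tu-\dv(u^{m-1}|Du|^{p-2}Du)=u^q+\mu ,
\]
with $m\ge1$, $p\ge2$ and $q>m+p-2>1$. The measure may depend on time in any way and includes the initial datum. We prove that solvability is equivalent, up to the value of a constant, to the domination of $\mu$ by the capacity of an intrinsic parabolic Wolff potential. As consequences we characterize the initial traces, by a Bessel capacity, and the removable compact sets.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the quasilinear parabolic equation
\begin{equation}\label{eq}
\partial_tu-\dv A(x,t,u,Du)=u^q+\mu
\end{equation}
for a nonnegative function $u$, where $\mu$ is a nonnegative Radon measure in space and time. The Carath\'eodory vector field $A:\R^{n+1}\times(0,\infty)\times\R^n\to\R^n$ is subject to
\begin{equation}\label{A}
\langle A(x,t,u,\xi),\xi\rangle\ge C_0u^{m-1}|\xi|^p,\qquad
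|A(x,t,u,\xi)|\le C_1u^{m-1}|\xi|^{p-1}
\end{equation}
with $C_0,C_1>0$, and the exponents satisfy
\[
m\ge1,\qquad p\ge2,\qquad q>\ell:=m+p-2>1 .
\]
This is the doubly degenerate range together with its two edges, the porous medium equation and the evolutionary $p$-Laplace equation. When solutions have to be constructed, and only then, we also require
\begin{equation}\label{mono}
\begin{cases}
\langle A(x,t,u,\xi)-A(x,t,u,\xi'),\xi-\xi'\rangle>0&\text{for }\xi\ne\xi',\\
|A(x,t,u,\xi)-A(x,t,v,\xi)|\le L_k|u-v||\xi|^{p-1}&\text{for }u,v\in[\frac1k,k],
\end{cases}
\end{equation}
with some finite $L_k$ for every $k>1$. The prototype $A=u^{m-1}|\xi|^{p-2}\xi$ satisfies both \eqref{A} and \eqref{mono}.

Kilpel\"ainen and Mal\'y \cite{KM} estimated solutions of the elliptic $p$-Laplace equation by Wolff potentials. Parabolic upper bounds were found in \cite{LSS} for the $p$-Laplace equation, in \cite{BDG} for the porous medium equation and in \cite{St2} for doubly nonlinear equations. Existence with measure data and no reaction term was proved in \cite{St1}. Li \cite{Li} derived the continuity of solutions to doubly degenerate equations from potentials of time independent lower order terms, and left time dependent potentials aside. Intrinsic capacity estimates have recently led to a Wiener criterion for the $p$-parabolic equation \cite{AvP}.

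A central application of the elliptic theory concerns lower order terms that grow superlinearly. Phuc and Verbitsky \cite{PhV} proved that $-\Delta_pu=u^q+\mu$ is solvable exactly when $\mu$ is dominated by a suitable multiple of the capacity $C_{p,q/(q-p+1)}$, and they deduced a description of the removable sets. For the heat equation the admissible data were characterized by Baras and Pierre \cite{BP}, and Nguyen \cite{Ng} treated quasilinear equations with $m=1$, $p=2$.

To our knowledge no such criterion has been available for a degenerate parabolic equation, not even for the porous medium equation with an initial measure and no forcing. The Fujita exponent is known to be $\ell+p/n$ \cite{Ga,AT}. For $p=2$, Andreucci and DiBenedetto \cite{AD} bounded the mass of initial traces on balls and solved the Cauchy problem under uniformly local integrability assumptions. Ishige, Miyake and Sato \cite{IMS} sharpened both results, using balls and Morrey type norms, and found the optimal point singularities. For $m=1$ and large $q$, Bidaut-V\'eron and Nguyen \cite{BN} gave a sufficient condition for measures dominated by a time independent one.

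Our purpose is to give a necessary and sufficient condition for arbitrary $\mu$. It uses the following quantities. For $z=(x,t)$ and $r,\lambda>0$ let
\[
Q^\lambda_r(z)=B_r(x)\times(t-\lambda^{1-\ell}r^p,\,t+\lambda^{1-\ell}r^p).
\]
All measures are nonnegative, $\|\nu\|$ is the total mass of $\nu$, and $\sup\emptyset=0$. The \emph{intrinsic density} of $\nu$ is
\[
\Theta_r\nu(z)=\sup\{\lambda>0:\ \nu(Q^\lambda_r(z))>\lambda r^n\}.
\]
For $m=1$ this is, up to constants, the quantity introduced in \cite{LSS}. For $0<R\le\infty$ and compact $K\subset\R^{n+1}$ we define a potential, an energy and a capacity by
\begin{gather*}
\W_R\nu(z)=\int_0^Rr^p\,\big(\Theta_r\nu(z)\big)^{q-\ell}\,\frac{dr}r,\qquad
\E_R(\nu)=\int\W_R\nu\,d\nu,\\
\Capa_R(K)=\sup\big\{\|\nu\|:\ \supp\nu\subset K,\ \E_R(\nu)\le\|\nu\|<\infty\big\}.
\end{gather*}
For a time independent measure $\nu\otimes dt$ the density is $(2r^{p-n}\nu(B_r(x)))^{1/\ell}$, and $\W_R$ becomes the elliptic Wolff potential that belongs to $C_{p,q/(q-\ell)}$. We also set
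\[
\vartheta=\frac{p(q-1)}{q-\ell},\qquad d_*(z,z')=\max\{|x-x'|,|t-t'|^{1/\vartheta}\}.
\]

\begin{definition}\label{def}
Let $U\subset\R^{n+1}$ be open. A function $0\le u\in L^q_{\rm loc}(U)$ is a solution to \eqref{eq} in $U$ if the truncations $\min\{\max\{u,1/k\},k\}$, $k>1$, have weak spatial gradients in $L^p_{\rm loc}(U)$, if $A=A(x,t,u,Du)$ belongs to $L^1_{\rm loc}(U)$, if \eqref{eq} holds in the sense of distributions, and if
\begin{equation}\label{ent}
\iint\big(h(u)u^q+|h'(u)|\langle A,Du\rangle\big)\varphi
\le\iint-H(u)\partial_t\varphi+h(u)\langle A,D\varphi\rangle
\end{equation}
for all $0\le\varphi\in C_0^\infty(U)$ and all nonincreasing $0\le h\in C^1[0,\infty)$, where $H(s)=\int_0^sh$. A solution in $\R^n\times(-\infty,T)$ that vanishes for $t<0$ is called a solution of the Cauchy problem up to time $T$.
\end{definition}

Here $Du$ is defined through the truncations on $\{u>0\}$, and $Du=A=0$ on $\{u=0\}$. In the Cauchy problem, the part of $\mu$ on $\{t=0\}$ is the initial datum. Condition \eqref{ent} says that concave increasing functions of $u$ are supersolutions. Locally bounded weak solutions in the usual energy class satisfy it: one tests with $h(\max\{u,1/k\})\varphi$, after the usual time mollification, and lets $k\to\infty$.

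The \emph{data} are $\{n,m,p,q,C_0,C_1\}$, and $\gamma\ge1$ always denotes a constant that depends only on them. Our main result reads as follows.

\begin{theorem}\label{main}
There is a constant $\gamma$ with the following properties. Let $0<T\le\infty$, $R=T^{1/\vartheta}$, and let $\mu$ be a Radon measure on $\R^n\times[0,\infty)$.
\begin{enumerate}
\item[(i)] If $u$ solves the Cauchy problem for \eqref{eq}--\eqref{A} up to time $T$, then
\[
\mu(K)+\iint_Ku^q\le\gamma\Capa_R(K)\qquad\text{for all compact }K\subset\R^n\times[0,T/2).
\]
\item[(ii)] Conversely, assume \eqref{mono} and
\[
\mu(K)\le\gamma^{-1}\Capa_R(K)\qquad\text{for all compact }K\subset\R^n\times[0,T).
\]
Then the Cauchy problem has a solution up to time $T$, which satisfies
\begin{equation}\label{supbound}
u(z)\le\gamma\min\{R,d_*(z,\supp\mu)\}^{-p/(q-\ell)}\qquad\text{for a.e. }z .
\end{equation}
\end{enumerate}
\end{theorem}

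Thus some positive multiple of $\mu$ admits a global solution if and only if $\mu\le C\Capa_\infty$ for some $C$. By Lemma \ref{capenergy} below, the capacity condition can be replaced by the explicit inequality
\[
\int_E\W_R\mu_E\,d\mu\le C\mu(E)\qquad\text{for all bounded Borel sets }E,
\]
where $\mu_E$ is the restriction of $\mu$ to $E$. In particular, it is sufficient that $\sup\W_R\mu$ be small. If $q\le\ell+p/n$, then $\W_\infty\nu\equiv\infty$ for every $\nu\ne0$, and (i) contains Fujita's theorem including the critical case.

For initial data the criterion involves only the classical Bessel capacities $C_{\alpha,s}$ of $\R^n$; see \cite{AH}.

\begin{theorem}\label{trace}
Let $q\ge\ell+p/n$, $\alpha=\frac p{q-\ell+1}$ and $s=\frac{q-\ell+1}{q-\ell}$. Every solution to \eqref{eq}--\eqref{A} with $\mu=0$ in $\R^n\times(0,1)$ has a Radon measure $\nu$ as its initial trace, and
\[
\nu(K)\le\gamma\,C_{\alpha,s}(K)\qquad\text{for all compact }K\subset\R^n .
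\]
Conversely, under \eqref{mono}, every $\nu\le\gamma^{-1}C_{\alpha,s}$ is the initial trace of such a solution, with $u\le\gamma t^{-1/(q-1)}$. If $q>\ell+p/n$, the same holds in $\R^n\times(0,\infty)$ with the Riesz capacity in place of $C_{\alpha,s}$.
\end{theorem}

The scale invariant bound $\nu(B_r)\le Cr^{k}$, $k=n-p/(q-\ell)$, cannot replace this condition. If $k$ is an integer, the Hausdorff measure on a $k$-dimensional disc satisfies that bound but has infinite energy, so none of its positive multiples is an initial trace.

\begin{theorem}\label{remov}
Let $U\subset\R^{n+1}$ be bounded and open, and let $K\subset U$ be compact with $|K|=0$. If $\Capa_1(K)=0$, every solution to \eqref{eq}--\eqref{A} with $\mu=0$ in $U\setminus K$ is a solution with $\mu=0$ in $U$. If $\Capa_1(K)>0$ and \eqref{mono} holds, this fails for some solution that is locally bounded in $U\setminus K$.
\end{theorem}

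As in \cite{PhV}, the constants in the necessary and in the sufficient condition differ. We do not address uniqueness or the fast diffusion range.

Two features of the elliptic theory are missing here. The potential is not homogeneous in the measure, and the shape of the relevant cylinders depends on the measure, so there is no fixed kernel or dyadic grid. For necessity we build a tree of cylinders adapted to $u^q+\mu$ and derive a Carleson packing condition from the equation. An argument modelled on Sawyer's \cite{Sa} then transfers it to all smaller measures, whose cylinders have other shapes. For sufficiency we use neither a comparison principle nor a pointwise potential bound. We show instead that $u^q$ cannot accumulate mass on a cylinder around which $\mu$ has small density. The tools are the Caccioppoli inequality of the Kilpel\"ainen--Mal\'y technique, as in \cite{LSS,Li}, and the exit time covering of Acerbi and Mingione \cite{AM}.

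Section 2 collects properties of the energy and two Caccioppoli inequalities. Sections 3 and 4 establish the estimates behind necessity and sufficiency, respectively. The three theorems are proved in Section 5.

\section{Preliminary material and Caccioppoli inequalities}

We fix
\[
\beta=\min\Big\{\frac1n,\frac{q-\ell}p\Big\},\qquad\sigma=\ell+\beta(p-1),
\]
so that $\ell<\sigma<q$ and $\sigma\le\ell-\beta+p/n$. The cylinder $Q_r^\lambda(z)$ has volume $2|B_1|\lambda^{1-\ell}r^{n+p}$ and is the open ball of radius $r$ for the metric
\[
d_\lambda(z,z')=\max\{|x-x'|,(\lambda^{\ell-1}|t-t'|)^{1/p}\}.
\]
Vitali's covering lemma and Lebesgue's differentiation theorem hold for these balls, with constants independent of $\lambda$. Since $Q^\lambda_r(z)$ shrinks as $\lambda$ grows,
\[
\Theta_r\nu(z)>\lambda\quad\Longleftrightarrow\quad\nu(Q^\lambda_r(z))>\lambda r^n .
\]
Hence $\Theta_r\nu(z)$ is lower semicontinuous in $(z,r)$, monotone in $\nu$, and at most $\|\nu\|r^{-n}$.

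For finite $T$ and $R=T^{1/\vartheta}$, the substitution $u\mapsto T^{1/(q-1)}u(Rx,Tt)$ preserves the form of \eqref{eq}, the constants in \eqref{A}, and condition \eqref{mono}. It multiplies all masses by one factor and turns $\W_R$ into $\W_1$. We use it to normalize $T=R=1$.

For a finite measure $\nu$ put
\[
e_r(\nu)=\int(\Theta_r\nu)^{q-\ell}d\nu<\infty,\qquad\text{so that}\qquad
\E_R(\nu)=\int_0^Re_r(\nu)\,r^{p-1}dr .
\]
The first lemma is our substitute for homogeneity and convexity.

\begin{lemma}\label{energy}
Let $\nu,\nu_1,\nu_2$ be finite measures, $\varrho$ a probability measure and $0<\eps\le1\le L$. Then
\begin{gather}
e_r(L\nu)\le L^{q-\ell+1}e_r(\nu),\qquad
e_r(\eps(\nu_1+\nu_2))\le\gamma\eps^{q/\ell}\big(e_r(\nu_1)+e_r(\nu_2)\big),\label{e1}\\
\int(\Theta_r\nu_1)^{q-\ell}d\nu_2\le\gamma L^{-1}e_r(\nu_1)+\gamma L^{q-\ell}e_r(\nu_2),\label{e2}\\
e_r(\nu*\varrho)\le\gamma\,e_r(\nu).\label{e3}
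\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from $\Theta_r(L\nu)\le L\Theta_r\nu$. For the second let $\omega=\eps(\nu_1+\nu_2)$, $\lambda>0$ and $\Lambda=c\eps^{-1/\ell}\lambda$ with $0<c\le1$. A cylinder $Q=Q^\lambda_r(z)$ is the union of at most $\gamma\eps^{-(\ell-1)/\ell}$ sets of $d_\Lambda$-diameter less than $r$. If such a set meets $\{\Theta_r\nu_i\le\Lambda\}$, its $\nu_i$-measure is at most $\Lambda r^n$. Fixing $c$ small, we get
\[
\eps\sum_{i=1,2}\nu_i\big(Q\cap\{\Theta_r\nu_i\le\Lambda\}\big)\le\gamma c\lambda r^n\le\tfrac12\lambda r^n .
\]
Take a maximal $r$-separated subset of $\{\Theta_r\omega>\lambda\}$ for the metric $d_\lambda$. The cylinders $Q^\lambda_r$ centred at its points cover this set, have bounded overlap, and each has $\omega$-mass greater than $\lambda r^n$. Therefore
\[
\omega(\{\Theta_r\omega>\lambda\})\le\gamma\eps\sum_{i=1,2}\nu_i\big(\{\Theta_r\nu_i>c\eps^{-1/\ell}\lambda\}\big),
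\]
and integration against $\lambda^{q-\ell-1}d\lambda$ gives \eqref{e1}.

The left side of \eqref{e2} is at most $L^{-1}e_r(\nu_1+L\nu_2)$, so \eqref{e2} follows from \eqref{e1}. Finally, take $\nu_1=\nu*\varrho$ and a translate of $\nu$ as $\nu_2$ in \eqref{e2}, average over the translations with respect to $\varrho$, and choose $L=2\gamma$. This gives \eqref{e3}.
\end{proof}

Let $[\mu]_R$ be the least constant such that $\E_R(\mu_E)\le[\mu]_R\,\mu(E)$ for all bounded Borel sets $E$.

\begin{lemma}\label{capenergy}
Let $\mu$ be a Radon measure and $\kappa>0$.
\begin{enumerate}
\item[(i)] If $K$ is compact and $\E_R(\mu_K)\le\kappa\mu(K)$, then $\mu(K)\le\gamma\max\{\kappa,\kappa^\ell\}^{1/(q-\ell)}\Capa_R(K)$.
\item[(ii)] If $\mu(K)\le\kappa\Capa_R(K)$ for all compact $K$, then $[\mu]_R\le\gamma\max\{\kappa,\kappa^{1/\ell}\}^{q-\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), \eqref{e1} shows that $\gamma^{-1}\max\{\kappa,\kappa^\ell\}^{-1/(q-\ell)}\mu_K$ is admissible for $\Capa_R(K)$.

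By \eqref{e1} it is enough to prove (ii) for $\kappa=1$. Let $\nu=\mu_E$, and define $\W'$ and $\E'$ by restricting the integration in $r$ to a compact subinterval of $(0,R)$. Then $\E'(\nu)<\infty$. If $K\subset\{\W'\nu>y\}$ is compact and $\nu'$ is admissible for $\Capa_R(K)$, then \eqref{e2} gives
\[
y\|\nu'\|\le\gamma L^{-1}\E'(\nu)+\gamma L^{q-\ell}\|\nu'\| .
\]
For $y\ge2\gamma$ we choose $L^{q-\ell}=y/(2\gamma)$. By the hypothesis and inner regularity,
\[
\nu(\{\W'\nu>y\})\le\gamma y^{-1-1/(q-\ell)}\E'(\nu).
\]
Integrating in $y$ we obtain $\E'(\nu)\le y_0\|\nu\|+\frac12\E'(\nu)$, with $y_0$ depending only on the data. We absorb the last term and let the subinterval exhaust $(0,R)$.
\end{proof}

We turn to the equation. By \eqref{A} and Young's inequality, for every $\eps>0$,
\begin{equation}\label{young}
|A|\le\eps(1+u)^{-1-\beta}\langle A,Du\rangle+\gamma\eps^{1-p}(1+u)^\sigma .
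\end{equation}
The next lemma is a form of the test function method of \cite{MP}. Note that it asks only for a lower bound on $\partial_t\zeta$.

\begin{lemma}\label{cac1}
Let $u$ be a solution in $U$, $\omega=u^q+\mu$ and $N=pq/(q-\sigma)$. Let $\lambda,r>0$, $\tau=\lambda^{1-\ell}r^p$, and let $0\le\zeta\le1$ be a Lipschitz function with compact support in $U$, $|D\zeta|\le1/r$ and $\partial_t\zeta\ge-1/\tau$. Then
\begin{equation}\label{c1}
\int\zeta^Nd\omega+\frac1r\iint|A|\zeta^{N-1}
+\frac1\lambda\iint\frac{\langle A,Du\rangle\zeta^N}{(1+u/\lambda)^{1+\beta}}
\le\gamma\frac\lambda\tau\iint\Big(1+\frac u\lambda\Big)^\sigma\zeta^{N-p}.
\end{equation}
If $\lambda^{q-1}\tau\ge1$, the left side is at most $\gamma\lambda\tau^{-1}|\{\zeta>0\}|$.
\end{lemma}

\begin{proof}
For \eqref{c1} we discard the term $h(u)u^q$ in \eqref{ent}, so we may rescale to $\lambda=r=\tau=1$. With $h(s)=(1+s)^{-\beta}$ and $\varphi=\zeta^N$ we get
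\[
\beta\iint(1+u)^{-1-\beta}\langle A,Du\rangle\zeta^N\le N\iint(u+|A|)\zeta^{N-1}.
\]
Testing \eqref{eq} with $\zeta^N$ bounds $\int\zeta^Nd\omega$ by the same quantity. Now \eqref{c1} follows from \eqref{young}, applied with $\eps\zeta$ in place of $\eps$, and absorption.

If $\lambda^{q-1}\tau\ge1$, then $\lambda\tau^{-1}(u/\lambda)^q\le u^q$. Since $(u/\lambda)^\sigma\zeta^{N-p}=((u/\lambda)^q\zeta^N)^{\sigma/q}$, Young's inequality allows us to absorb the part of the right side that contains $u$ into $\int\zeta^Nd\omega$.
\end{proof}

Our approximate solutions will belong to the following class. Let $B$ be a ball, $\eps>0$, and let $F\ge0$ be bounded. A \emph{regular solution} in $B\times(0,T)$ with source $F$ and boundary value $\eps$ is a bounded function $u\ge\eps$ such that
\begin{gather*}
u-\eps\in L^p(0,T;W^{1,p}_0(B)),\qquad\partial_tu\in L^{p'}(0,T;W^{-1,p'}(B)),\\
\partial_tu-\dv A(x,t,u,Du)=F,\qquad u(\cdot,0)=\eps .
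\end{gather*}
For such functions the standard chain rule for $\partial_tu$ justifies all the test functions used below.

\begin{lemma}\label{cac2}
Let $u$ be a regular solution as above, and let $v=u$ in $B\times(0,T)$ and $v=0$ elsewhere. Fix $z\in\R^{n+1}$, $r>0$ and $\lambda\ge\eps$. For $a,b\in[1,2]$ let $E_{a,b}=Q^\lambda_{br}(z)\cap\{v>a\lambda\}$ and
\[
X(a,b)=\frac1{|Q_r^\lambda|}\iint_{E_{a,b}}\Big(\frac v\lambda\Big)^\sigma,\qquad
Z(a,b)=\frac1{\lambda r^n}\iint_{E_{a,b}}F .
\]
If $\Delta>0$, $a+\Delta\le2$ and $b-\Delta\ge1$, then
\[
X(a+\Delta,b-\Delta)\le\gamma\Delta^{-\gamma}\big(X(a,b)+Z(a,b)\big)^{1+p/n}.
\]
\end{lemma}

\begin{proof}
Rescale to $\lambda=r=1$, and write $Q_b=Q_b^1(z)$ and $S=X(a,b)+Z(a,b)$. Let $\zeta$ be a cutoff function in $Q_b$ equal to $1$ on $Q_{b-\Delta/2}$, and $\zeta_1$ a cutoff function in $Q_{b-\Delta/2}$ equal to $1$ on $Q_{b-\Delta}$, both with derivatives bounded by $\gamma/\Delta$. We test with $h(u)\zeta^p$, where $h(u)=(a^{-\beta}-u^{-\beta})_+$. This function vanishes on the parabolic boundary of $B\times(0,T)$, and $0\le h\le1$. With $H(s)=\int_0^sh$, \eqref{young} gives
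\[
\esssup_t\int H(v)\zeta^p\,dx+\iint_{\{v>a\}}v^{m-2-\beta}|Dv|^p\zeta^p\le\gamma\Delta^{-p}S .
\]
Let $c=a+\Delta/2$, $e=p/(\ell-\beta)$ and $w=(v^{1/e}-c^{1/e})_+\zeta_1$. Since $H(v)\ge\gamma^{-1}\Delta^2v$ on $\{v>c\}$, we obtain
\[
\esssup_t\int w^e\,dx+\iint|Dw|^p\le\gamma\Delta^{-\gamma}S .
\]
We now use the Gagliardo--Nirenberg inequality
\[
\int w^{s}dx\le\gamma\Big(\int w^edx\Big)^{p/n}\int|Dw|^pdx,\qquad s=p\Big(1+\frac en\Big).
\]
It holds for every $e>0$, by H\"older's inequality and the $W^{1,1}$ Sobolev inequality for $w^{s-e/n}$. On $E_{a+\Delta,b-\Delta}$ we have $w\ge\gamma^{-1}\Delta v^{1/e}$, and $s/e=\ell-\beta+p/n\ge\sigma$. Integration in time finishes the proof.
\end{proof}

\section{The necessary condition}

In this section $u$ is a solution in an open set $U$, and $\omega=u^q+\mu$. We show that the energy of every measure $\nu\le\omega$ is controlled by its mass.

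A \emph{box} is a product $P=I\times J$ of a half-open cube of side $r(P)$ and a half-open interval of length $\tau(P)$. We write $cP=cI\times cJ$ for its concentric dilates. The level, the critical mass and the weight of $P$ are
\[
\lambda(P)=\Big(\frac{r(P)^p}{\tau(P)}\Big)^{\frac1{\ell-1}},\qquad
\fm(P)=\lambda(P)r(P)^n,\qquad\fa(P)=\lambda(P)^q|P| .
\]
Thus $\fa(P)/\fm(P)=\lambda(P)^{q-1}\tau(P)=\lambda(P)^{q-\ell}r(P)^p$. Let $\mathcal M$ be the maximal operator over all boxes. It is dominated by the composition of the Hardy--Littlewood operators in $x$ and in $t$, so it is bounded on $L^s$ for $s>1$.

\begin{lemma}\label{heavy}
There is a constant $\gamma_0$, depending only on the data, such that $\overline{7P}\subset U$ and $\omega(5P)>\gamma_0\fm(P)$ imply
\[
\fa(P)<\fm(P)\qquad\text{and}\qquad\lambda(P)^\sigma<\fint_{7P}u^\sigma .
\]
\end{lemma}

\begin{proof}
If either conclusion fails, Lemma \ref{cac1}, with a cutoff function between $5P$ and $7P$, gives $\omega(5P)\le\gamma\fm(P)$.
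\end{proof}

We call $P$ \emph{heavy} if $\omega(5P)>\gamma_0\fm(P)$, and \emph{light} otherwise. Let $\mathcal P_0$ be a family of disjoint boxes with $r(P)=r_0$, $\tau(P)=r_0^\vartheta$ and $\overline{7P}\subset U$. These boxes have $\fa(P)=\fm(P)$, so they are light.

We construct generations $\mathcal P_j$ of light boxes of side $r_j=2^{-j}r_0$. Given $S=I\times J\in\mathcal P_j$, bisect $I$ into $2^n$ cubes $I'$. For each $I'$ select the maximal dyadic subintervals $J'\subseteq J$ for which $I'\times J'$ is light. These boxes are the children of $S$. They form a finite partition of $S$, because all sufficiently short boxes are light by Lemma \ref{heavy}.

A child $P=I'\times J'$ is \emph{old} if $J'=J$, and \emph{new} otherwise. If $P$ is new and $\hat J$ is the dyadic parent of $J'$, then $\hat P=I'\times\hat J$ is heavy and contained in $S$. Let $\mathcal P=\bigcup_j\mathcal P_j$.

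\begin{lemma}\label{packing}
For every $S\in\mathcal P$,
\[
\sum_{P\in\mathcal P,\ P\subseteq S}\fa(P)\le\gamma\,\fm(S).
\]
\end{lemma}

\begin{proof}
First, $\fa(P)\le\gamma\fm(P)$ for all $P\in\mathcal P$. For a new box this follows from Lemma \ref{heavy} applied to $\hat P$, and for an old box the ratio $\fa/\fm$ is smaller than that of its parent. Next, the old children of a box $S'$ have total weight at most $2^{-pq/(\ell-1)}\fa(S')$. After summing geometric series, it remains to estimate the total weight of the new boxes $P\subsetneq S$.

For $k\in\mathbb Z$ let $\mathcal N_k$ consist of those with $2^k\le\lambda(P)<2^{k+1}$. If $P\in\mathcal N_k$, then $\hat P$ is heavy, and so
\[
|P|\le\gamma2^{-k\ell}r(P)^p\,\omega(5\hat P).
\]
Let $P^*$ be a maximal element of $\mathcal N_k$. If $P\in\mathcal N_k$ and $P\subsetneq P^*$, then $5\hat P\subset5P^*$. The members of $\mathcal N_k$ in one generation are disjoint and have equal sides and comparable durations, so the corresponding boxes $5\hat P$ have bounded overlap. Summing over the generations and using that $P^*$ is light, we find
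\[
\sum_{P\in\mathcal N_k,\ P\subseteq P^*}|P|\le|P^*|+\gamma2^{-k\ell}r(P^*)^p\omega(5P^*)\le\gamma|P^*| .
\]
Hence $\sum_{P\in\mathcal N_k}\fa(P)\le\gamma2^{kq}|\bigcup\mathcal N_k|$.

Now let $P\in\mathcal N_k$. If $\tau(\hat P)=\tau(S)$, then $\lambda(P)\le\lambda(S)$. Otherwise $7\hat P\subset5S$, and Lemma \ref{heavy} gives $2^{k\sigma}\le\gamma\mathcal M(u^\sigma\mathbf 1_{5S})$ on $P$. In both cases
\[
2^k\le\lambda(S)+\gamma\mathcal M(u^\sigma\mathbf 1_{5S})^{1/\sigma}\qquad\text{on }P .
\]
Since $q>\sigma$, summation over $k$ gives
\[
\sum_k\sum_{P\in\mathcal N_k}\fa(P)\le\gamma\fa(S)+\gamma\iint_{5S}u^q
\le\gamma\fa(S)+\gamma\omega(5S)\le\gamma\fm(S).\qedhere
\]
\end{proof}

\begin{proposition}\label{nec}
If $\nu\le\omega$ is a finite measure concentrated on $\bigcup\mathcal P_0$, then $\E_{r_0}(\nu)\le\gamma\|\nu\|$.
\end{proposition}

\begin{proof}
Step 1: \emph{A Carleson embedding.} For $P\in\mathcal P$ let $\phi(P)=\nu(P)/\fm(P)\le\gamma_0$. Given $y>0$, the maximal boxes $S\in\mathcal P$ with $\phi(S)>y$ are disjoint. By Lemma \ref{packing},
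\[
\sum_{\phi(P)>y}\fa(P)\le\gamma\sum_S\fm(S)\le\gamma\|\nu\|/y .
\]
We integrate against $y^{q/\ell-1}dy$ over $(0,\gamma_0)$, which is possible because $q>\ell$. In terms of the functions
\[
g_j=\sum_{P\in\mathcal P_j}r_j^p\frac{\nu(P)}{|P|}\mathbf 1_P=\sum_{P\in\mathcal P_j}\phi(P)\lambda(P)^\ell\mathbf 1_P
\]
the result is
\begin{equation}\label{carleson}
\sum_{j\ge0}\iint g_j^{q/\ell}=\sum_{P\in\mathcal P}\phi(P)^{q/\ell}\fa(P)\le\gamma\|\nu\| .
\end{equation}

Step 2: \emph{Comparison with the cylinders of $\nu$.} Let $z\in P\in\mathcal P_j$, $r_j/2<r\le r_j$ and $0<\lambda<\Theta_r\nu(z)$. Put $Q=Q^\lambda_r(z)$ and $\tau=\lambda^{1-\ell}r^p$. We claim that every $P'\in\mathcal P_j$ that meets $Q$ has $\tau(P')\le\gamma\tau$. Indeed, if $\tau(P')\ge\tau$, then $Q\subset5P'$, and
\[
\lambda r^n<\nu(Q)\le\omega(5P')\le\gamma_0\lambda(P')r_j^n .
\]
Thus $\lambda\le\gamma\lambda(P')$, which is the claim. All these boxes, $P$ among them, therefore lie in a box $Q'$ with $|Q'|\le\gamma|Q|$. It follows that
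\[
\lambda^\ell\le\gamma r_j^p\frac{\nu(Q)}{|Q'|}\le\gamma\fint_{Q'}g_j\le\gamma\inf_P\mathcal Mg_j .
\]
Letting $\lambda\uparrow\Theta_r\nu(z)$ and integrating with respect to $\nu$, we obtain
\[
r^pe_r(\nu)\le\gamma\sum_{P\in\mathcal P_j}r_j^p\nu(P)\inf_P(\mathcal Mg_j)^{q/\ell-1}
\le\gamma\iint g_j(\mathcal Mg_j)^{q/\ell-1}\le\gamma\iint g_j^{q/\ell}.
\]
Integration against $dr/r$ and \eqref{carleson} complete the proof.
\end{proof}

\section{The sufficient condition}

This section contains the a priori estimates for approximate solutions, with $T=R=1$. Let $\lambda_0\in(0,1)$ be a parameter to be fixed later. Until it is fixed, the constants $\gamma$ do not depend on it. Let $B$ be a ball and let $f\ge0$ be a bounded function that vanishes outside $B\times(0,1)$; we identify $f$ with a measure. We assume
\begin{equation}\label{small}
[f]_1\le c_1\lambda_0^{q-\ell},
\end{equation}
with $c_1$ from the next lemma, and we define
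\[
r_\lambda(z)=\sup\{r>0:\ f(Q^\lambda_r(z))>\lambda r^n\},\qquad
R_\lambda=(\lambda_0/\lambda)^{(q-\ell)/p}.
\]
The radius $r_\lambda(z)$ is nonincreasing in $\lambda$, and $f(Q_r^\lambda(z))\le\lambda r^n$ whenever $r\ge r_\lambda(z)$.

\begin{lemma}\label{datum}
There is $c_1\in(0,1)$, depending only on the data, such that \eqref{small} implies the following for all $\lambda\ge\lambda_0$.
\begin{enumerate}
\item[(i)] $r_\lambda\le R_\lambda/4$ in $\R^{n+1}$.
\item[(ii)] If $E,E'$ are Borel sets and $Q^\lambda_{r_\lambda(z)}(z)\subset E'$ for all $z\in E$, then
\[
\sum_{k\ge0}(2^k\lambda)^q\,\big|E\cap\{r_{2^k\lambda}>0\}\big|\le\gamma\,\E_{R_\lambda}(f\mathbf 1_{E'}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda>0$ be arbitrary and suppose that $Q=Q^\lambda_r(z)$ satisfies $f(Q)>\lambda r^n$. Then
\begin{equation}\label{spread}
\Theta_\rho(f\mathbf 1_Q)>4^{-n}\lambda\quad\text{on }Q,\qquad2r\le\rho\le4r .
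\end{equation}
If $r\le1/4$, we integrate over $Q$ and obtain from \eqref{small}
\begin{equation}\label{morrey}
\lambda^{q-\ell}r^p\le\gamma c_1\lambda_0^{q-\ell}.
\end{equation}
Hence $f(Q_{1/4}^{\lambda'}(z))\le4^{-n}\lambda'$ for all $z$, where $\lambda'=\gamma c_1^{1/(q-\ell)}\lambda_0$ with a suitable $\gamma$. For small $c_1$ we have $\lambda'\le1$, so for $r\ge1/4$ the set $B_r(x)\times(0,1)$ is covered by $\gamma r^n$ of these cylinders. Thus $f(B_r(x)\times\R)\le\gamma\lambda'r^n\le\lambda_0r^n$ for $r\ge1/4$, if $c_1$ is small enough. Together with \eqref{morrey} this proves (i).

For (ii) fix $\Lambda=2^k\lambda$. By Vitali's lemma there are disjoint cylinders $Q_i=Q^\Lambda_{\rho_i}(z_i)\subset E'$ with $f(Q_i)>\Lambda\rho_i^n$ and $4\rho_i\le R_\lambda$, such that $|E\cap\{r_\Lambda>0\}|\le\gamma\sum_i|Q_i|$. By \eqref{spread},
\[
\Lambda^q\sum_i|Q_i|\le\gamma\sum_i\Lambda^{q-\ell}\rho_i^pf(Q_i)
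\le\gamma\iint_{E'}f\int_0^{R_\lambda}\Lambda^{q-\ell}
\mathbf 1_{\{\Theta_\rho(f\mathbf 1_{E'})>4^{-n}\Lambda\}}\,\rho^{p-1}d\rho .
\]
Summation of the geometric series in $k$ gives (ii).
\end{proof}

For the rest of the section, $u$ is a regular solution in $B\times(0,1)$ with boundary value $\eps\le\lambda_0$ and source $F\le u^q+f$. Given $\bar t\in[0,1]$, put $v=u\mathbf 1_{B\times(0,\bar t)}$ and $\omega=v^q+f$. Lemma \ref{cac2} applies to $v$. Our goal is to improve the constant in the hypothesis
\begin{equation}\label{boot}
\iint_{Q^\lambda_r(z)}v^q\le2\lambda r^n\qquad\text{for all }z\in\R^{n+1},\ \lambda\ge\lambda_0,\ r\ge r_\lambda(z).
\end{equation}

Set $\theta=2^{-q-3}$, $b=2^{-1/(n+p)}$ and
\[
Y_\Lambda(z,r)=\fint_{Q^\Lambda_r(z)}\Big(\frac v\Lambda\Big)^\sigma\mathbf 1_{\{v>\Lambda\}} .
\]
By Lemma \ref{cac2}, every sufficiently small $\delta\in(0,1)$, in terms of the data, has the following property for $\Lambda\ge\lambda_0$:
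\begin{equation}\label{gain}
\left.\begin{aligned}Y_\Lambda(z,2r)&\le\delta\\ \omega(Q^\Lambda_{2r}(z))&\le\delta\Lambda(2r)^n\end{aligned}\right\}
\ \Longrightarrow\
\fint_{Q^\Lambda_r(z)}\Big(\frac v\Lambda\Big)^\sigma\mathbf 1_{\{v>2\Lambda\}}\le\theta^{n+p}\delta .
\end{equation}
We fix such a $\delta$. One more smallness requirement on it, again in terms of the data alone, appears in the proof of Proposition \ref{suff}. With $M=3\cdot2^n/\delta$, hypothesis \eqref{boot} implies
\begin{equation}\label{omegalight}
\omega(Q_r^{M\lambda}(z))\le3\lambda r^n=2^{-n}\delta M\lambda r^n\qquad\text{for }\lambda\ge\lambda_0,\ r\ge r_\lambda(z).
\end{equation}
Finally we introduce the exit radius
\[
\rho_\Lambda(z)=\sup\{r>0:\ Y_\Lambda(z,r)>\delta\}.
\]
It is finite because $v$ is bounded with compact support. Also $Y_\Lambda(z,r)\le\delta$ for positive $r\ge\rho_\Lambda(z)$, with equality if $r=\rho_\Lambda(z)$.

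\begin{lemma}\label{radii}
Assume \eqref{small} and \eqref{boot}, with $\lambda_0$ small in terms of the data. Then for all $\lambda\ge\lambda_0$, at every point,
\[
\rho_{2\lambda}\le b\rho_\lambda,\qquad
\rho_{2M\lambda}\le\theta\max\{\rho_{M\lambda},r_\lambda\},\qquad
\rho_{M\lambda}\le R_\lambda .
\]
\end{lemma}

\begin{proof}
For $0<c\le1$, a comparison of volumes and $\sigma>\ell$ give
\begin{equation}\label{vol}
Y_{2\Lambda}(z,cr)\le\tfrac12c^{-n-p}\fint_{Q^\Lambda_r(z)}\Big(\frac v\Lambda\Big)^\sigma\mathbf 1_{\{v>2\Lambda\}}.
\end{equation}
The choice $c=b$ proves the first inequality. If $r>\max\{\rho_{M\lambda}(z),r_\lambda(z)\}$, then \eqref{gain} applies with $\Lambda=M\lambda$, by \eqref{omegalight}. Now \eqref{vol} with $c=\theta$ gives $Y_{2M\lambda}(z,\theta r)\le\delta$, which proves the second inequality.

Since $\theta R_\lambda\le R_{2\lambda}$, the second inequality and Lemma \ref{datum}(i) reduce the third to the range $\lambda_0\le\lambda\le2\lambda_0$. Let $r\ge R_\lambda$, so that $r^p\ge2^{\ell-q}$ and $r\ge r_\lambda(z)$. Suppose that $Y_{M\lambda}(z,2r)\le\delta$. We use \eqref{gain} on $\{v>2M\lambda\}$. On $\{M\lambda<v\le2M\lambda\}$ we use that $v$ vanishes outside a time interval of length $1$. This gives
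\[
Y_{M\lambda}(z,r)\le\theta^{n+p}\delta+2^\sigma(M\lambda)^{\ell-1}r^{-p}\le\delta
\]
for small $\lambda_0$. As $Y_{M\lambda}(z,r)\to0$ when $r\to\infty$, downward induction yields $Y_{M\lambda}(z,r)\le\delta$ for all $r\ge R_\lambda$.
\end{proof}

\begin{lemma}\label{local}
Under the assumptions of Lemma \ref{radii}, let $\lambda\ge\lambda_0$, $r>0$ and $r_\lambda(z_0)\le r\le R_\lambda$. Then
\[
\iint_{Q^\lambda_r(z_0)}v^q\le\gamma\lambda_0^{q-\ell}\,\lambda r^n .
\]
\end{lemma}

\begin{proof}
Put $L_k=1+b^k/(1-b)$, $\lambda_1=(L_0+1)^n\lambda$ and
\[
Q=Q^\lambda_r(z_0),\qquad E_k=Q^\lambda_{L_kr}(z_0),\qquad E'=Q^\lambda_{(L_0+1)r}(z_0).
\]

Step 1: \emph{The starting level.} For $z\in E_0$ and $\rho\ge r$ we have
\[
f(Q_\rho^{\lambda_1}(z))\le f\big(Q^\lambda_{(L_0+1)\rho}(z_0)\big)\le\lambda_1\rho^n .
\]
Thus $r_{\lambda'}\le r$ on $E_0$ for all $\lambda'\ge\lambda_1$. Lemma \ref{radii} then gives $\rho_{2^jM\lambda_1}\le\max\{\theta^jR_\lambda,r\}$ on $E_0$ for $j\ge0$. Let $j$ be the least nonnegative integer with $\theta^jR_\lambda\le r$, and let $\Lambda_k=2^{j+k}M\lambda_1$. By Lemma \ref{radii} again,
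\begin{equation}\label{decay}
\rho_{\Lambda_k}\le b^kr\qquad\text{on }E_0 .
\end{equation}
Since $\theta\le2^{-q/p}$, we have $2^{jq}\le2^q(R_\lambda/r)^p$. Therefore
\begin{equation}\label{start}
\Lambda_0^q|E'|\le\gamma\lambda^{q-\ell}R_\lambda^p\,\lambda r^n=\gamma\lambda_0^{q-\ell}\lambda r^n .
\end{equation}
Define
\[
I_k=\Lambda_k^{q-\sigma}\iint_{E_k\cap\{v>\Lambda_k\}}v^\sigma,\qquad
J_k=\Lambda_k^q\,\big|E_0\cap\{r_{\Lambda_k/M}>0\}\big| .
\]
Cover $E_0$ by cylinders $Q_r^{\Lambda_0}(z)\subset E'$, $z\in E_0$, with bounded overlap. By \eqref{decay} each has $Y_{\Lambda_0}(z,r)\le\delta$, so $I_0\le\gamma\Lambda_0^q|E'|$.

Step 2: \emph{The recursion.} We claim that
\begin{equation}\label{rec}
I_{k+1}\le\tfrac12I_k+\gamma J_k .
\end{equation}
Write $\Lambda=\Lambda_k$. Almost every $z\in E_{k+1}\cap\{v>2\Lambda\}$ has $\rho_\Lambda(z)>0$, by Lebesgue's theorem. Vitali's lemma provides such points $z_i$, with radii $s_i=\rho_\Lambda(z_i)$, for which the cylinders $Q_i=Q^\Lambda_{s_i}(z_i)$ are disjoint and the cylinders $Q_i^*=Q^\Lambda_{5s_i}(z_i)$ cover almost all of this set. By \eqref{decay}, $Q_i\subset E_k$. By the definition of the exit radius,
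\[
\iint_{Q_i\cap\{v>\Lambda\}}v^\sigma=\delta\Lambda^\sigma|Q_i|,\qquad
\iint_{Q_i^*\cap\{v>\Lambda\}}v^\sigma\le5^{n+p}\delta\Lambda^\sigma|Q_i| .
\]
If $\omega(Q^\Lambda_{10s_i}(z_i))\le\delta\Lambda(10s_i)^n$, then \eqref{gain} gives
\[
\iint_{Q_i^*\cap\{v>2\Lambda\}}v^\sigma\le(5\theta)^{n+p}\iint_{Q_i\cap\{v>\Lambda\}}v^\sigma .
\]
Otherwise $\omega(Q^\Lambda_{20s_i}(z))>2^{-n}\delta\Lambda(20s_i)^n$ for every $z\in Q_i$, and \eqref{omegalight} forces $Q_i\subset\{r_{\Lambda/M}>0\}$. We sum over both types of cylinders. Since $2^{q}(5\theta)^{n+p}\le1/2$, this proves \eqref{rec}.

Step 3: \emph{Summation.} By Lemma \ref{datum}(ii), \eqref{small} and $r\ge r_\lambda(z_0)$,
\begin{equation}\label{Jsum}
\sum_{i\ge k}J_i\le\gamma\,\E_{R_{\Lambda_k/M}}(f\mathbf 1_{E'})
\le\gamma\lambda_0^{q-\ell}f(E')\le\gamma\lambda_0^{q-\ell}\lambda r^n .
\end{equation}
Moreover $\iint_{Q\cap\{\Lambda_k<v\le2\Lambda_k\}}v^q\le\gamma I_k$. Hence
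\[
\iint_Qv^q\le\Lambda_0^q|Q|+\gamma\sum_kI_k\le\gamma\Lambda_0^q|E'|+\gamma\sum_kJ_k ,
\]
and the lemma follows from \eqref{start} and \eqref{Jsum}.
\end{proof}

\begin{proposition}\label{suff}
There is $\lambda_0\in(0,1)$, depending only on the data, with the following property. Let $f$ satisfy \eqref{small}, and let $u$ be a regular solution in $B\times(0,1)$ with boundary value $\eps\le\lambda_0$ and source $F\le u^q+f$. Let $v$ be its extension by zero. Then for all $x_0\in\R^n$ and $k\ge0$, with $Q=B_1(x_0)\times(0,1)$ and $Q'=B_\gamma(x_0)\times(0,1)$,
\begin{equation}\label{equi}
\iint_Qv^q\le\gamma,\qquad
\iint_{Q\cap\{v>\gamma4^k\}}v^q\le\gamma2^{-k}+\gamma\,\E_{2^{-k(q-\ell)/p}}(f\mathbf 1_{Q'}).
\end{equation}
Moreover, $v\le\gamma\min\{1,d_*(\cdot,\supp f)\}^{-p/(q-\ell)}$ almost everywhere.
\end{proposition}

\begin{proof}
Step 1: \emph{Continuity in time.} Let $G(\bar t)$ be the least constant that can replace $2$ in \eqref{boot}. Then $G(0)=0$, and $G$ is Lipschitz with constant $|B_1|\lambda_0^{-1}\|u\|_\infty^q$. We claim that $G(\bar t)\le2$ implies $G(\bar t)\le\gamma\lambda_0^{q-\ell}$.

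For $r\le R_\lambda$ the required estimate is Lemma \ref{local}. If $R_\lambda<r\le1$, choose $\lambda'\in[\lambda_0,\lambda)$ with $R_{\lambda'}=r$. By Lemma \ref{datum}(i), Lemma \ref{local} applies to $Q_r^{\lambda'}(z)\supset Q_r^\lambda(z)$. If $r>1$, cover $B_r(x)\times(0,1)$ by $\gamma r^n$ cylinders $Q_1^{\lambda_0}$ and apply Lemma \ref{local} to each. This proves the claim.

We now fix $\lambda_0$ so small that Lemma \ref{radii} holds, $\gamma\lambda_0^{q-\ell}\le1$ and $M\lambda_0\le1$. By continuity $G(1)\le1$. Hence the preceding lemmas hold for $\bar t=1$.

Step 2: \emph{Proof of \eqref{equi}.} Take $\lambda=\lambda_0$, $r=1$ and $z_0=(x_0,0)$ in Lemma \ref{local}. This gives the first estimate. In that proof we now have $j=0$ and $I_k\le\gamma$ for all $k$. Iterating \eqref{rec} from the index $k$ gives
\[
\sum_{i\ge2k}I_i\le\gamma2^{-k}+\gamma\sum_{i\ge k}J_i ,
\]
and the second estimate follows from the first inequality in \eqref{Jsum}.

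Step 3: \emph{The pointwise bound.} Let $e=p/(q-\ell)$, $\phi=\min\{1,d_*(\cdot,\supp f)\}$ and $S=\esssup v\phi^e<\infty$. Suppose that $S>4^{1+e}$. Given $z$ with $\phi(z)>0$, put
\[
\Lambda=\tfrac14S\phi(z)^{-e}\ge1,\qquad r=\Lambda^{-1/e}\le\tfrac14\phi(z).
\]
The cylinder $Q^\Lambda_{2r}(z)$ lies in the $d_*$-ball of radius $2r$ about $z$. There $f=0$ and $v\le2^{e+2}\Lambda$. Since $\Lambda^{q-\ell}r^p=1$, the quantities of Lemma \ref{cac2}, taken at $(z,r,\Lambda)$, satisfy $Z\le\gamma X$. Thus $X_i=X(2-2^{-i},1+2^{-i})$ obeys
\[
X_{i+1}\le\gamma2^{\gamma i}X_i^{1+p/n},
\]
with $\gamma$ independent of $\delta$ and $\lambda_0$. By Lemma \ref{radii}, $\rho_\Lambda(z)\le R_{\Lambda/M}\le r$, so $X_0\le2^{n+p}\delta$. If $\delta$ was chosen small enough, $X_i\to0$, that is, $v\le2\Lambda$ a.e.\ in $Q_r^\Lambda(z)$. Hence $v\phi^e\le\frac34S$ a.e.\ near every such $z$, which is a contradiction.
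\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let first $T=R=1$. Partition $\R^n\times[0,1/2)$ into boxes with $\tau(P)=r_0^\vartheta=1/8$ and take them as $\mathcal P_0$. Let $\nu$ be the restriction of $u^q+\mu$ to $K$. Proposition \ref{nec} gives $\E_{r_0}(\nu)\le\gamma\|\nu\|$. The boxes of $\mathcal P_0$ are light, so $\Theta_r\nu\le\gamma$ for $r_0\le r\le1$. Therefore $\E_1(\nu)\le\gamma\|\nu\|$.

By scaling, $\E_R(\nu)\le\gamma\|\nu\|$ for every finite $T$, and the case $T=\infty$ follows by monotone convergence. It remains to apply Lemma \ref{capenergy}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Step 1: \emph{Approximation.} Replace $\mu$ by its restriction to $\{t<T\}$. By inner regularity the hypothesis then holds for all compact sets. Let $\varrho_k$ be a smooth probability density supported in $B_{1/k}\times(0,1/k)$, and put
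\[
T_k=\min\{T,k\},\qquad f_k=(\mu*\varrho_k)\mathbf 1_{B_k\times(0,T_k)} .
\]
The capacity is translation invariant, so $f_k$ satisfies the same capacity bound as $\mu$. If the constant in the theorem is large enough, Lemma \ref{capenergy}(ii) gives $[f_k]_R\le c_1\lambda_0^{q-\ell}$.

There is a regular solution $u_k$ in $B_k\times(0,T_k)$ with boundary value $1/k$ and source
\[
F_k=\min\{u_k^q,k\}+f_k .
\]
To see this, truncate the variable $u$ in $A$ and in the source to the interval with endpoints $1/k$ and $1/k+T_k(k+\sup f_k)$. We obtain a Leray--Lions operator with $p$-growth, $p\ge2$, and a bounded Carath\'eodory right side. The Cauchy--Dirichlet problem for it is solvable in the energy class \cite[Chapters 2 and 3]{Lio}. Testing with $(1/k-u_k)_+$ and with $(u_k-1/k-t(k+\sup f_k))_+$ shows that the truncation is inactive. For $t\le0$ we set $u_k=1/k$ and $F_k=0$, which preserves the equation. Write $A_k=A(x,t,u_k,Du_k)$.

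Step 2: \emph{Uniform bounds.} All statements below are local in $U=\R^n\times(-\infty,T)$ and hold for large $k$. Constants $C$ do not depend on $j$, $k$ or $s$. Fix a finite $T'\le T$, rescale it to $1$, and apply Proposition \ref{suff}. For a bounded set $Q'$ and a bounded neighbourhood $Q''$ of its closure, \eqref{e3} gives
\[
\E_r(f_k\mathbf 1_{Q'})\le\gamma\E_r(\mu_{Q''}).
\]
The right side tends to $0$ with $r$, because $\E_R(\mu_{Q''})<\infty$. By \eqref{equi}, the functions $u_k^q$ are bounded in $L^1$ and equi-integrable.

The proof of \eqref{c1} applies to $u_k$ with $\omega=F_k$, and shows that $(1+u_k)^{-1-\beta}\langle A_k,Du_k\rangle$ is bounded in $L^1$. By \eqref{young}, the fields $A_k$ are bounded in $L^1$ and equi-integrable. Testing with $\min\{u_k,s\}\varphi$, where $0\le\varphi\in C_0^\infty(U)$, we also get
\begin{equation}\label{trunc}
\iint_{\{u_k<s\}}u_k^{m-1}|Du_k|^p\varphi\le Cs\qquad\text{for all }s>0 .
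\end{equation}

Step 3: \emph{Convergence.} Let $S$ be smooth with $S'$ compactly supported in $(0,\infty)$. By \eqref{trunc}, $S(u_k)$ is bounded in $L^p_tW^{1,p}_x$, and $\partial_tS(u_k)$ is bounded in $L^{p'}_tW^{-1,p'}_x+L^1$. The Aubin--Simon lemma \cite[Corollary 4]{Si} and a diagonal argument give a subsequence with $u_k\to u$ a.e. By Step 2, $u_k\to u$ in $L^q$, and $F_k\to u^q+\mu$ as distributions.

For the gradients we adapt the argument of \cite{BM}. Let $0\le\psi\in C_0^\infty(0,\infty)$. Let $G$ be smooth and convex with $G(0)=G'(0)=0$, $G''=1$ on $[-1,1]$ and $G''=0$ outside $[-2,2]$. For $0<s<1$ put
\[
\Phi(y_1,y_2)=\psi(y_1)\psi(y_2)\,s^2G\Big(\frac{y_1-y_2}s\Big).
\]
Then $\Phi$ and $\nabla\Phi$ are $O(s)$, and
\[
\nabla^2\Phi=\psi(y_1)\psi(y_2)G''\Big(\frac{y_1-y_2}s\Big)\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+O(s).
\]
Test the equations for $u_k$ and $u_j$ with $\varphi\,\partial_1\Phi(u_k,u_j)$ and $\varphi\,\partial_2\Phi(u_k,u_j)$, respectively, and add. Using \eqref{trunc} and \eqref{mono} we find
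\[
\iint_{\{|u_k-u_j|<s\}}\varphi\,\psi(u_k)\psi(u_j)
\big\langle A_k-A(x,t,u_k,Du_j),Du_k-Du_j\big\rangle\le Cs .
\]
Fix $i>1$. Where $u_k\in[1/i,i]$, $|Du_k|,|Du_j|\le i$ and $|Du_k-Du_j|\ge1/i$, the scalar product is bounded below by an a.e.\ positive function of $(x,t)$ that does not depend on $j$ and $k$. Letting $j,k\to\infty$ and then $s\to0$, and using \eqref{trunc}, we conclude that $Du_k$ is a Cauchy sequence in measure on $\{u>0\}$. The weak convergence of the gradients of the truncations identifies the limit as $Du$. Along a subsequence, $A_k\to A(x,t,u,Du)$ a.e.\ on $\{u>0\}$.

By \eqref{trunc}, $\iint_{\{u_k<s\}}|A_k|\varphi\le Cs^{1/p'}$ for $s<1$. Together with equi-integrability, this gives $A_k\to0$ in $L^1$ on $\{u=0\}$. Hence $A_k\to A(x,t,u,Du)$ in $L^1_{\rm loc}(U)$, and $u$ satisfies \eqref{eq} in distributions. Inequality \eqref{ent} follows by testing with $h(u_k)\varphi$, dropping $f_k$, and applying Fatou's lemma.

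Finally, $u=0$ for $t<0$, and \eqref{supbound} is the limit of the rescaled pointwise bound in Proposition \ref{suff}. Here we take $T'=T$, or let $T'\to\infty$ if $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $u$ be a solution with $\mu=0$ in $\R^n\times(0,T)$, where $T\in\{1,\infty\}$. Let $\eta_j(t)$ be nondecreasing and Lipschitz, equal to $0$ for $t\le1/j$ and to $1$ for $t\ge2/j$. Apply the last assertion of Lemma \ref{cac1}, with $\tau=r^\vartheta=1/4$, to $\zeta\eta_j$, where $\zeta$ is a cutoff function around a point $(x_0,0)$. The resulting bound does not depend on $j$. Hence $u^q$, $A$ and $(1+u)^{-1-\beta}\langle A,Du\rangle$ are locally integrable up to $t=0$.

Extend $u$ by zero to $t<0$ and use $\varphi\eta_j$ in \eqref{ent}. The term $-H(u)\varphi\eta_j'$ is nonpositive, so in the limit \eqref{ent} holds in $\R^n\times(-\infty,T)$. With $h\equiv1$ we see that $\partial_tu-\dv A-u^q$ is a nonnegative distribution supported on $\{t=0\}$, that is, a measure $\nu\otimes\delta_0$. Thus $u$ solves the Cauchy problem with $\mu=\nu\otimes\delta_0$. For any solution of that problem, the equation shows that $u(\cdot,t)\to\nu$ weakly as $t\downarrow0$ outside a null set.

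For this $\mu$ we have $\Theta_r\mu(x,0)=r^{-n}\nu(B_r(x))$. Since $\alpha s=p/(q-\ell)$ and $s'-1=q-\ell$,
\[
\W_R\mu(x,0)=\int_0^R\Big(\frac{\nu(B_r(x))}{r^{n-\alpha s}}\Big)^{s'-1}\frac{dr}r .
\]
Wolff's inequality (\cite{HW}, \cite[Section 4.5]{AH}) states that, for $\alpha s\le n$, the integral of this function with $R=1$ against $\nu$ is comparable to $\|G_\alpha*\nu\|_{s'}^{s'}$, where $G_\alpha$ is the Bessel kernel. For $\alpha s<n$ the same holds with $R=\infty$ and the Riesz kernel. By \cite[Theorem 2.5.1]{AH}, $C_{\alpha,s}(K)$ is the supremum of $\|G_\alpha*\nu\|_{s'}^{-s}$ over probability measures $\nu$ on $K$.

On measures of the form $\nu\otimes\delta_0$ the energy is homogeneous of degree $s'$. Hence $\Capa_1(K\times\{0\})$ is the supremum of $\E_1(\nu\otimes\delta_0)^{1-s}$ over the same measures, and it is comparable to $C_{\alpha,s}(K)$. Likewise $\Capa_\infty(K\times\{0\})$ is comparable to the Riesz capacity. All assertions now follow from Theorem \ref{main}.
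\end{proof}

\begin{proof}[Proof of Theorem \ref{remov}]
Step 1: \emph{Positive capacity.} After a translation, $U\subset\R^n\times(0,T)$ with $T<\infty$; let $R=T^{1/\vartheta}$. If $\Capa_1(K)>0$, then $K$ carries a finite measure $\nu\ne0$ with $\E_R(\nu)<\infty$. Restrict $\nu$ to a set of positive measure on which $\W_R\nu$ is bounded. Then $[\nu]_R<\infty$. By Lemma \ref{capenergy}(i), Theorem \ref{main}(ii) applies to a small positive multiple of $\nu$. The resulting solution is locally bounded off $K$ and solves the equation with $\mu=0$ in $U\setminus K$, but not in $U$.

Step 2: \emph{Cutoff functions.} From now on $\Capa_1(K)=0$. By \eqref{e1}, no finite measure $\nu\ne0$ on $K$ has $\E_r(\nu)<\infty$ for any $r>0$. It follows that $K$ has zero $n$-dimensional Hausdorff measure for the metric $d_1$. Otherwise Frostman's lemma \cite[Theorem 8.17]{Ma} would give $\nu\ne0$ on $K$ with $\nu(Q^1_r(z))\le r^n$ for all $z$ and $r$, and then $\Theta_r\nu\le1$.

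So we can cover $K$ by finitely many cylinders $Q^1_{r_i}$ with $\sum r_i^n<1/j$. The minimum of the corresponding cutoff functions is a Lipschitz function $0\le\psi_j\le1$ that vanishes near $K$, and
\[
\psi_j\to1\ \text{off }K,\qquad\iint|D\psi_j|^p+|\partial_t\psi_j|\le\gamma/j .
\]

Step 3: \emph{Integrability.} Let $u$ be a solution with $\mu=0$ in $U\setminus K$, and let $\zeta\in C_0^\infty(U)$, $0\le\zeta\le1$, equal $1$ near $K$. Use \eqref{ent} with $\varphi=\zeta\psi_j^p$ and $h=h_k$, where $h_k(s)=(1-s/k)_+^p$. The terms with derivatives of $\zeta$ are supported away from $K$, so they are bounded independently of $j$ and $k$. The primitive of $h_k$ is bounded. Since $s^{m-1}h_k^p|h_k'|^{1-p}$ is bounded on $(0,k)$, Young's inequality gives
\[
p\,h_k(u)|A|\psi_j^{p-1}|D\psi_j|\le\tfrac12|h_k'(u)|\langle A,Du\rangle\psi_j^p+C(k)|D\psi_j|^p .
\]
Letting $j\to\infty$, we obtain
\[
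\iint\big(h_k(u)u^q+\tfrac12|h_k'(u)|\langle A,Du\rangle\big)\zeta\le C
\]
with $C$ independent of $k$. Hence $u\in L^q_{\rm loc}(U)$ and $\iint_{\{u<k/2\}}\langle A,Du\rangle\zeta\le Ck$. Dyadic summation and \eqref{young} give $A\in L^1_{\rm loc}(U)$. Multiplication by $\psi_j$ shows that the truncations of $u$ are weakly differentiable in $x$ across $K$.

Step 4: \emph{Conclusion.} If $h$ vanishes for large arguments, then $H(u)$ is bounded and $h(u)A\in L^{p'}_{\rm loc}(U)$. Using $\varphi\psi_j$ in \eqref{ent} and letting $j\to\infty$, we obtain \eqref{ent} in $U$ for such $h$. For general $h$ we apply this to $hh_k$ and let $k\to\infty$.

With $h\equiv1$ we see that $\mu:=\partial_tu-\dv A-u^q$ is a nonnegative measure supported in $K$. So $u$ is a solution to \eqref{eq} in $U$ with this $\mu$. Cover $K$ by a family $\mathcal P_0$ with $r_0$ small. Proposition \ref{nec} gives $\E_{r_0}(\mu)\le\gamma\|\mu\|<\infty$, and Step 2 forces $\mu=0$.
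\end{proof}

\end{document}
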